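\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\nph{\varphi}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\sca}[1]{\langle#1\rangle}

\begin{document}

\title{Bimodule maps with closed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak* continuous masa-bimodule map has closed range if and only if it is the product of an idempotent and an invertible map of the same kind, and that every closed finitely generated ideal of the algebra of Schur multipliers is generated by an idempotent. This is the operator counterpart of the Host--Parreau theorem for measures. It follows that closed ranges of such maps are reflexive and synthetic. We also obtain a completely bounded version of the Host--Parreau theorem for all locally compact groups.
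\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe when convolution by a measure $\mu$ on a locally compact abelian group $G$ is well behaved. P. J. Cohen's theorem \cite{co} lists the measures for which it is a projection. The theorem of B. Host and F. Parreau \cite{hp}, which settled a problem of I. Glicksberg \cite{gl}, says that $\mu * L^1(G)$ is closed only if $\mu$ is the convolution of an idempotent and an invertible measure. Versions of the latter result for other commutative Banach algebras have been obtained under additional hypotheses, such as the existence of a bounded approximate identity in the range; see \cite{klu}.

In the operator theoretic form of Harmonic Analysis that originates in the work of W. Arveson \cite{a}, closed ideals are replaced by weak* closed bimodules over maximal abelian selfadjoint algebras (masas). Measures are replaced by weak* continuous masa-bimodule maps, that is, by Schur multipliers. G. K. Eleftherakis and I. G. Todorov \cite{et} showed that the ranges of the \emph{idempotent} maps of this kind are reflexive and synthetic, and that adding such a range to another masa-bimodule preserves weak* closedness and reflexivity. The counterpart of Cohen's theorem, asked for by A. Katavolos and V. Paulsen \cite{kp}, was recently proved by C. Beke, M. K. Goh, H. Hatami, S. Jaffe and D. Naylor \cite{bghjn}. The subject of this paper is the counterpart of Glicksberg's problem:

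\begin{question}\label{q}
Is every weak* continuous masa-bimodule map with closed range the product of an idempotent and an invertible masa-bimodule map?
\end{question}

In other words, we ask when an operator equation $\sum_i B_iTA_i = S$, with commuting normal coefficients on each side, is normally solvable. For the commutator with a single normal operator, the answer goes back to J. Anderson and C. Foia\c{s} \cite{af}: the spectrum has to be finite.

We answer Question \ref{q} affirmatively, for arbitrary masas on separable Hilbert spaces. Our main result, Theorem \ref{th_main}, covers finite systems of equations as well. It shows that every closed finitely generated ideal of Schur multipliers is generated by an idempotent, and that closedness of the range can be tested on the rectangles contained in the support of the symbol. The masa-bimodules of \cite{et} that are ranges of projections are therefore the only weak* closed ones that are ranges of weak* continuous bimodule maps at all.

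The difficulty is to show that the support of the symbol is a Schur idempotent. It is easy to see that the symbol is bounded away from zero on its support, but this does not suffice (see the example in Section \ref{s_app}). The theorem of \cite{bghjn} applies only to sets already known to be idempotent; we use it as a tool in an induction.

Section \ref{s_fin} states a dimension-free result for finite matrices, Theorem \ref{th_fin}, whose proof occupies Sections \ref{s_min} and \ref{s_walk}. In Section \ref{s_min} we show that a minimal counterexample is sparse, up to a part of bounded norm. In Section \ref{s_walk} we run a random walk on the sparse part and reach a contradiction by analytic continuation in the number of steps. The use of analytic families of functionals is inspired by the theory of generalised characters of measure algebras \cite{tay}, \cite{hp}. Induction on the radius of a set of Hilbert space vectors is an idea from \cite{gh} and \cite{bghjn}. Section \ref{s_meas} contains the passage to measure spaces, and Section \ref{s_app} the consequences for reflexivity and for multipliers of Fourier algebras.

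\section{The finite framework}\label{s_fin}

In Sections \ref{s_fin}--\ref{s_walk}, $X$ and $Y$ are finite sets, whose elements we call \emph{rows} and \emph{columns}. The Schur multiplier norm of $\nph : X\times Y\to\bb C$ is denoted by $\|\nph\|$. It is well known (see \cite{pis}) that
\begin{equation}\label{eq_norm}
\|\nph\| = \min \max_x|\alpha(x)|\max_y|\beta(y)| = \max_{|\xi|=|\zeta|=1}\|D_\xi\nph D_\zeta\|_1 .
\end{equation}
Here the minimum is over the factorisations $\nph(x,y)=\alpha(x)\cdot\beta(y)=\sum_s\alpha_s(x)\beta_s(y)$ through $\ell^2$, $D_\xi$ is the diagonal matrix with diagonal $\xi$, and $\|\cdot\|_1$ is the trace norm. For $Z\subseteq X\times Y$ we write $\|Z\|=\|\chi_Z\|$.

A \emph{restriction} always means a restriction to a rectangle $X'\times Y'$. The norm is submultiplicative, does not increase under restriction, and is unchanged if rows or columns are repeated. In particular, a Boolean combination of boundedly many sets of bounded norm has bounded norm.

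A set $L\subseteq X\times Y$ is \emph{ternary} if $L=\{(x,y):a(x)=b(y)\}$ for some functions $a$ and $b$. Thus $L$ is a union of rectangles, its \emph{blocks}, no two of which share a row or a column. The norm of $\nph\chi_L$ is the largest of the norms of the restrictions of $\nph$ to the blocks.

\begin{definition}
Let $\nph_1,\dots,\nph_d$ be functions on $X\times Y$ of norm at most one. The \emph{support} of this tuple is the set $E$ on which the $\nph_i$ do not all vanish. The tuple is \emph{$K$-solvable} if, for every rectangle $R\subseteq E$, there are functions $\theta_i$ on $R$ with $\|\theta_i\|\le K$ and $\sum_i\nph_i\theta_i=1$ on $R$.
\end{definition}

This property survives the deletion and the repetition of rows and columns. Applied to single points, it gives
\begin{equation}\label{eq_gap}
\textstyle\sum_i|\nph_i|\ge 1/K \ \mbox{ on } E.
\end{equation}

\begin{theorem}\label{th_fin}
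For all $d$ and $K$ there is a constant $C(d,K)$ with the following property. If $\nph_1,\dots,\nph_d$ is a $K$-solvable tuple with support $E$, then there are functions $\theta_i$ on $X\times Y$ with $\|\theta_i\|\le C(d,K)$ and $\sum_i\nph_i\theta_i=\chi_E$.
\end{theorem}

We will use the main result of \cite{bghjn} in the following form.

\begin{theorem}[\cite{bghjn}]\label{th_b}
For every $\gamma$ there is an $\ell$ such that, whenever $\|Z\|\le\gamma$, the function $\chi_Z$ is a signed sum of the characteristic functions of at most $\ell$ ternary sets.
\end{theorem}

Call $Z$ \emph{$t$-degenerate} if each point $(x,y)\in Z$ can be assigned an \emph{owner}, either $x$ or $y$, in such a way that no row or column owns more than $t$ points. Part (iii) of the next lemma is a linear Zarankiewicz bound of the kind first proved in \cite{bht}.

\begin{lemma}\label{l_tern}
For every $\gamma$ there is an $m$ such that the following hold whenever $\|Z\|\le\gamma$.

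(i) $\chi_Z=\sum_jc_j\chi_{L_j}$, where the $L_j$ are ternary subsets of $Z$, $c_j\ge0$ and $\sum_jc_j\le m$.

(ii) $Z$ is covered by $m$ ternary sets, each block $A\times B$ of which satisfies $\{x^*\}\times B\subseteq Z$ and $A\times\{y^*\}\subseteq Z$ for some row $x^*$ and some column $y^*$.

(iii) If $Z$ contains no $N\times N$ rectangle, then $Z$ is $mN$-degenerate.
\end{lemma}
\begin{proof}
Let $\{a_i(x)=b_i(y)\}$, $i=1,\dots,\ell$, be the ternary sets from Theorem \ref{th_b}. For $J\subseteq\{1,\dots,\ell\}$, let $Z_J$ be the set on which $a_i(x)=b_i(y)$ holds precisely for $i\in J$. Then $Z$ is the disjoint union of some of the $Z_J$.

Fix such a $J$. For every $i\notin J$, toss an independent fair coin for each value of $a_i$ or $b_i$. Let $L$ consist of the points $(x,y)$ such that $a_i(x)=b_i(y)$ for $i\in J$, while $a_i(x)$ shows heads and $b_i(y)$ shows tails for $i\notin J$. Then $L$ is a random ternary subset of $Z_J$ containing each point of $Z_J$ with probability $4^{|J|-\ell}$. This proves (i), with $\sum_jc_j\le5^\ell$.

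For (ii), consider one block of the ternary set $\cap_{i\in J}\{a_i(x)=b_i(y)\}$, and discard its rows and columns that do not meet $Z_J$. Take a minimal family of its rows $x_1,\dots,x_p$ such that each of its columns $y$ has $(x_i,y)\in Z_J$ for some $i$. By minimality, the block has columns $y_1,\dots,y_p$ with $(x_i,y_j)\in Z_J$ if and only if $i=j$. The intersection of $L$ with the block is a rectangle inside $Z_J$, so it contains at most one of the points $(x_i,y_i)$. Hence $p\le4^\ell$. The same holds with rows and columns interchanged, so the part of $Z_J$ in the block is covered by $16^\ell$ rectangles of the required kind. Assembling these over the blocks, and then over $J$, gives (ii).

For (iii), a ternary set without $N\times N$ rectangles has at most $N(|X'|+|Y'|)$ points in any $X'\times Y'$. By (i), every restriction of $Z$ has a row or a column with at most $2\cdot5^\ell N$ points. Let it own these points, delete it, and repeat.
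\end{proof}

\begin{lemma}\label{l_rand}
Let $X'\subseteq X$ and $Y'\subseteq Y$ be random sets which omit any given row or column with probability at most $\delta$. Then, for some outcome, the restriction of $\nph$ to $X'\times Y'$ has norm at least $(1-2\sqrt\delta)\|\nph\|$.
\end{lemma}
\begin{proof}
If $\xi,\zeta$ attain the maximum in (\ref{eq_norm}), then
$$\|\nph\|\le\|\nph|_{X'\times Y'}\|+\|\nph\|\big(|\xi\chi_{X\setminus X'}|+|\zeta\chi_{Y\setminus Y'}|\big).$$
Now take expectations.
\end{proof}

\section{The structure of a minimal counterexample}\label{s_min}

To prove Theorem \ref{th_fin}, it is enough to bound $\|E\|$ in terms of $d$ and $K$. Indeed, $K$-solvability provides solutions of norm at most $K$ on every ternary subset of $E$, and Lemma \ref{l_tern} (i) then combines them. In this section and the next we fix $d$ and $K\ge1$, and \emph{assume that the supports of $K$-solvable $d$-tuples have unbounded norms}.

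Fix an integer $M$ with $M^2\ge2d^2K^2+1$. A \emph{realisation} of a set $Z\subseteq X\times Y$ consists of vectors $u_x,v_y$ of norm at most $M$ in a real Euclidean space, with $\sca{u_x,v_y}\ge1$ on $Z$ and $\sca{u_x,v_y}\le-1$ off $Z$. Its \emph{size} is $r^2+s^2$, where $r$ and $s$ are the radii of the smallest balls containing the $u_x$ and the $v_y$, respectively. By (\ref{eq_gap}), factorising $2dK^2\sum_i|\nph_i|^2-1$ yields a realisation of $E$.

Let $\rho$ be the infimum of the numbers $\rho'$ for which the supports having a realisation of size at most $\rho'$ are unbounded in norm. Choose a sequence of $K$-solvable tuples, indexed by $n$, with $\|E\|\to\infty$ and with realisations of size $r^2+s^2\le\rho+1/n$. The index $n$ will be suppressed. The words ``bounded'' and ``constant'' mean independent of $n$, limits are taken as $n\to\infty$, and we pass to subsequences freely.

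Let $u_0,v_0$ be the centres of the two balls, and put $u'_x=u_x-u_0$ and $v'_y=v_y-v_0$. All these vectors have norm at most $M$. The data $r,s,u_0,v_0$ are kept unchanged when we pass to restrictions.

The difference $\sca{u_x,v_y}-\sca{u'_x,v'_y}$ is the sum of a bounded function of $x$ and a bounded function of $y$. Partition $X$ and $Y$ into boundedly many parts on which these functions vary by at most $1/4$, and keep a pair of parts on which $\|E\|$ still tends to infinity. The difference is now either at most $1/4$ everywhere, or at least $-1/4$ everywhere. In the first case put $H=E$. In the second put $H=E^c$ and replace $u$ by $-u$. We may assume that the same case occurs for all $n$. Then $(u_x),(v_y)$ is a realisation of $H$, $\|H\|\to\infty$, and
\begin{equation}\label{eq_cor}
\sca{u'_x,v'_y}\ge3/4, \qquad (x,y)\in H.
\end{equation}

By the choice of $\rho$, the following holds for each constant $\delta>0$.
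\begin{itemize}
\item[(a)] Sets obtained from $H$ by deleting or repeating rows and columns, and having a realisation of size at most $r^2+s^2-\delta$, have bounded norm.
\item[(b)] The restrictions of $H$ to $\{x:\sca{u'_x,e}\ge\delta\}\times Y$ and to $X\times\{y:\sca{v'_y,e}\ge\delta\}$, where $e$ is any unit vector, have bounded norm.
\end{itemize}
Here (b) follows from (a), since $\sca{u'_x,e}\ge\delta$ implies $|u'_x-\delta e|^2\le r^2-\delta^2$.

Write $H_x=\{y:(x,y)\in H\}$ and $H^y=\{x:(x,y)\in H\}$. By (\ref{eq_cor}) and (b), there is a constant $\gamma_0$ bounding the norms of $H$ on all the rectangles $H^y\times Y$ and $X\times H_x$.

\begin{definition}
A ternary set is \emph{tame} if, for each of its blocks $A\times B$, the restrictions of $H$ to $A\times Y$ and to $X\times B$ have norm at most $\gamma_0$. We let $k(H)$ be the least positive integer $k$ such that $H$ is covered by $k$ tame sets.
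\end{definition}

By Lemma \ref{l_tern} (ii), \emph{a subset of $H$ of bounded norm is covered by boundedly many tame sets}. Conversely, $H\cap L$ has norm at most $\gamma_0$ if $L$ is tame.

Replace $H$ by a restriction $H'$ which maximises $\|H'\|(1+1/k(H'))$ and, subject to this, has the fewest rows and columns. The norm drops by a factor of at most two, so $k=k(H)$ tends to infinity. Every restriction $H'$ of the new set $H$ satisfies
\begin{equation}\label{eq_max}
k(H')\le k/2 \ \Longrightarrow\ \|H'\|\le\frac{k+1}{k+2}\,\|H\|.
\end{equation}
Moreover, $H$ has no repeated rows or columns. Hence $|v_y-v_{y'}|\ge2/M$ for $y\ne y'$, and similarly for the rows.

Our aim is to show that $H$ is degenerate, with a bound polynomial in $k$, apart from a subset of bounded norm. Set
$$\eta=\frac1{256M^4},\qquad\epsilon=\frac{\eta}{3M^2},\qquad N_0=\frac{M^2}\epsilon,\qquad N=2k^{1/\eta}.$$
Note that $N_0$ is a constant integer, while $N\to\infty$. A set $Q$ of $N$ columns will be called \emph{regular} if there are a vector $o$ and a number $0\le\sigma\le M$ such that the vectors $z_y=v_y-o$ satisfy
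$$|\sca{z_y,z_{y'}}-\sigma^2\delta_{y,y'}|\le\epsilon,\qquad y,y'\in Q.$$
We fix $o$ and $\sigma$ for each such $Q$. Since the $v_y$ are $2/M$-separated, $\sigma\ge1/M$. Regular sets of rows are defined in the same way.

\begin{lemma}\label{l_reg}
(i) There is a constant $D$ such that every set of at least $N^D$ columns contains a regular set.

(ii) If $Q$ is regular and $x\in X$, then $\chi_H(x,\cdot)$ is constant on $Q$ apart from fewer than $N_0$ columns. Each of these \emph{exceptional} columns $y$ satisfies $|\sca{u_x,z_y}|\ge1$.
\end{lemma}
\begin{proof}
(i) Let $W$ be a set of at least $4N$ columns whose vectors lie in the ball with centre $o$ and radius $\sigma\le M$, and put $z_y=v_y-o$. If $|z_y|^2\le\sigma^2-\epsilon$ for half of $W$, pass to this half. Otherwise, let $W'$ be the set of the other columns, so that $|W'|\ge|W|/2$. Suppose that some $y\in W'$ has $|\sca{z_y,z_{y'}}|>\epsilon$ for at least $|W'|/2N$ columns $y'\in W'$. Then at least $|W|/8N$ of the vectors lie in a ball of squared radius $\sigma^2-\epsilon^2/M^2$, and we pass to these. If there is no such $y$, a greedy choice in $W'$ produces a regular set. Starting from the ball of radius $M$ about the origin, the radius can be reduced in these ways at most $M^4/\epsilon^2$ times, and (i) follows.

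(ii) The mean of $N_0$ of the vectors $z_y$ has norm at most $\sqrt{2\epsilon}\le1/2M$. Thus, if $(x,y)\in H$ for $N_0$ columns of $Q$ then $\sca{u_x,o}\ge1/2$, and if $(x,y)\notin H$ for $N_0$ columns of $Q$ then $\sca{u_x,o}\le-1/2$. Exactly one of these happens, and both assertions follow.
\end{proof}

Let $\cl Q$ be the family of all regular sets of columns. Let $V\subseteq X\times\cl Q$ consist of the pairs $(x,Q)$ such that $(x,y)\in H$ for the majority of $y\in Q$. By Lemma \ref{l_reg} (ii), the majority can be read off from any $2N_0$ elements of $Q$. Symmetrically, we define $V'\subseteq\cl P\times Y$, where $\cl P$ is the family of regular sets of rows.

\begin{proposition}\label{p_v}
The norms of $V$ and $V'$ are bounded.
\end{proposition}
\begin{proof}
We treat $V$. The plan is to delete a few rows so that almost every $Q$ contains two columns which are exceptional for no remaining row.

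Let $Z$ be the set of pairs $(x,(y,Q))$ such that $y\in Q$ is exceptional for $x$. Given $(y,Q)$, put $y_0=y$ and fix distinct $y_1,\dots,y_{2N_0}\in Q$. Membership of $Z$ is a Boolean function of the entries $\chi_H(x,y_i)$, $0\le i\le2N_0$, and it fails if they all vanish. Hence $Z$ is covered by the $(2N_0+1)k$ ternary sets $\{(x,(y,Q)):(x,y_i)\in L\}$, where $L$ runs through a tame cover of $H$. By tameness, the intersection of $Z$ with each of them has bounded norm.

Apply Lemma \ref{l_tern} (ii) to these intersections, and \emph{attach} the row $x^*$ of each resulting block to all the rows and columns of that block. There is then a constant $C$ such that:
\begin{itemize}
\item at most $Ck$ rows are attached to each $x$ and to each $(y,Q)$;
\item if $(x,(y,Q))\in Z$, then some row is attached to both $x$ and $(y,Q)$;
\item if $x^*$ is attached to $(y,Q)$, then $|\sca{u_{x^*},z_y}|\ge1$.
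\end{itemize}

Let $g$ be a standard Gaussian vector and $\tau=\sqrt{2\log N}$. Call $x^*$ \emph{marked} if $|\sca{g,u_{x^*}}|>\tau/8M$; this has probability at most $2N^{-4\eta}$. Let $X'$ be the set of rows to which no marked row is attached. A given row lies outside $X'$ with probability at most $2CkN^{-4\eta}=o(1)$.

Fix $Q\in\cl Q$, and call $y\in Q$ \emph{high} if $\sca{g,z_y}\ge(1-\eta)\tau|z_y|$. Split $Q$ into two halves. Since $|z_y-z_{y'}|^2\ge2(\sigma^2-2\epsilon)$ for $y\neq y'$, the Sudakov--Fernique inequality (see \cite{lt}) shows that the maximum of $\sca{g,z_y}$ over either half has mean at least $(1-o(1))\tau\sqrt{\sigma^2-2\epsilon}$. Its variance is bounded, by Gaussian concentration. Also, $(1-\eta)|z_y|^2\le\sigma^2-2\epsilon$. Therefore, with probability $1-o(1)$, both halves contain a high column.

A given column is high with probability at most $N^{-1+2\eta}$. Let $x^*$ be attached to $(y,Q)$, and write $u_{x^*}=cz_y+w$ with $w\perp z_y$. Then $|c|\ge|z_y|^{-2}$, $|z_y|\le2M$ and $|w|\le M$. If $y$ is high then $|\sca{g,cz_y}|\ge\tau/4M$. If, in addition, $x^*$ is unmarked, then $|\sca{g,w}|\ge\tau/8M$. The last event is independent of $\sca{g,z_y}$ and has probability at most $2N^{-4\eta}$. So the probability that some high column of $Q$ has an unmarked row attached to it is at most
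$$N\cdot N^{-1+2\eta}\cdot Ck\cdot2N^{-4\eta}=2CkN^{-2\eta}=o(1).$$

Thus, with probability $1-o(1)$, uniformly in $Q$, the set $Q$ has two distinct columns $y,y'$ all of whose attached rows are marked. Let $\cl Q'$ be the family of the $Q$ for which this happens. For $Q\in\cl Q'$, neither $y$ nor $y'$ is exceptional for any $x\in X'$. Hence the restriction of $V$ to $X'\times\cl Q'$ is obtained from $H$ by deletion and repetition, and it is realised by the vectors $u_x$ and $(v_y+v_{y'})/2$. Since
$$|(v'_y+v'_{y'})/2|^2\le s^2-|v_y-v_{y'}|^2/4\le s^2-M^{-2},$$
its norm is bounded, by (a). Lemma \ref{l_rand} completes the proof.
\end{proof}

\begin{proposition}\label{p_dec}
There is a constant $C\ge1$ such that $H$ is the disjoint union of a set $H_0$ of bounded norm and a $t$-degenerate set $S$, where $t=k^C$.
\end{proposition}
\begin{proof}
By Proposition \ref{p_v} and Theorem \ref{th_b}, membership of $(x,Q)$ in $V$ is determined by which of the equalities $a_i(x)=b_i(Q)$, $i=1,\dots,\ell$, hold, where $\ell$ is bounded. Call a regular set $P$ of rows \emph{coherent} if each $a_i$ is either constant or injective on $P$. Its \emph{type} is the set $J$ of indices for which $a_i$ is constant, together with the corresponding values. A function on $p$ points is constant or injective on some $\sqrt p$ of them. So, by Lemma \ref{l_reg} (i), there is a constant $D'\geq D$ such that any $N^{D'}$ rows contain a coherent set.

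For each type $\kappa$ that occurs, choose one coherent set $P_\kappa$ of that type. Let $W_J$ be the set of $(x,y)$ such that the type $\kappa=(J,(a_i(x))_{i\in J})$ occurs and $(P_\kappa,y)\in V'$. Put $W=\cup_JW_J$, $H_0=H\cap W$ and $S=H\setminus W$.

Each $W_J$ is obtained from $V'$ by deleting and repeating rows and adding empty ones, so it has bounded norm. By Lemma \ref{l_tern} (ii), $W_J$ is covered by boundedly many ternary sets in which the column set of each block is contained in a set $\{y:(P,y)\in V'\}$. Such a set lies in the union of $2N_0$ sets $H_x$, so $H$ has bounded norm on each block. It follows that $W$ and $H_0$ have bounded norm.

Suppose that $S$ contains an $N^{D'}\times N^{D'}$ rectangle. Then it contains $P\times Q$, where $Q$ is regular and $P$ is coherent, say of type $\kappa$ with index set $J$. We have $(x,Q)\in V$ for all $x\in P$. For all but at most $\ell$ rows $x$ of $P$, and likewise of $P_\kappa$, none of the equalities $a_i(x)=b_i(Q)$ with $i\notin J$ holds. The other $a_i$ take the same values on $P$ and on $P_\kappa$. Hence $(x,Q)\in V$ for all but at most $\ell$ rows $x\in P_\kappa$. So $H$ contains at least $(N-\ell)(N-N_0)$ points of $P_\kappa\times Q$, and $(P_\kappa,y)\in V'$ for some $y\in Q$. But then $P\times\{y\}\subseteq W$, a contradiction.

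Finally, $S$ is the union of $k$ sets of the form $(H\cap L)\setminus W$ with $L$ tame. These have bounded norm, so by Lemma \ref{l_tern} (iii) each of them is $O(N^{D'})$-degenerate.
\end{proof}

\begin{proposition}\label{p_nu}
There are a rectangle on which $H$ is $t$-degenerate, and a probability measure $\nu_0$ on the part of $H$ inside it, such that $\nu_0(Z)=O(k^{-1/2})$ for every sequence of sets $Z\subseteq H$ of bounded norm.
\end{proposition}
\begin{proof}
Suppose that some random tame set contains each point of $S$ with probability at least $k^{-1/2}$. Take $\lceil k^{3/4}\rceil$ independent copies, and delete the owner of every point of $S$ left uncovered. A given row or column is deleted with probability at most $t\exp(-k^{1/4})\le k^{-4}$. Every resulting restriction $H'$ has $k(H')\le k^{3/4}+O(1)$. By Lemma \ref{l_rand}, one of them has norm at least $(1-2k^{-2})\|H\|$. This contradicts (\ref{eq_max}).

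By the minimax theorem, there is therefore a probability measure $\mu$ on $S$ with $\mu(L)\le k^{-1/2}$ for every tame $L$. Thus $\mu(Z)=O(k^{-1/2})$ for subsets $Z$ of $H$ of bounded norm. Cover $H_0$ by a bounded number $m$ of tame sets; their union has measure $o(1)$. The coin tossing in the proof of Lemma \ref{l_tern}, with $J=\emptyset$, gives a random rectangle which avoids this union and contains each point outside it with probability $4^{-m}$. Some outcome has measure at least $4^{-m}/2$, and on it $H$ coincides with $S$. Let $\nu_0$ be $\mu$ conditioned on this rectangle.
\end{proof}

\section{Random walks and analytic continuation}\label{s_walk}

We now replace $X\times Y$ by the rectangle of Proposition \ref{p_nu}, leaving the numbers $k$ and $t$ unchanged. Thus $H$ is $t$-degenerate. Rows and columns will both be called \emph{vertices}, and $X$ and $Y$ the two \emph{sides}.

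A probability measure $\nu$ on $X\times Y$ defines a reversible Markov chain on the disjoint union of $X$ and $Y$, with transition probabilities $P(x,y)=\nu(x,y)/\nu(x)$ and $P(y,x)=\nu(x,y)/\nu(y)$. Here $\nu(x)$ and $\nu(y)$ denote the marginals, and vertices with zero marginal are ignored. The \emph{$\nu$-walk} $w_0,w_1,\dots$ starting on a given side is this chain, with $w_0$ distributed according to the marginal on that side. The Markov operator $P$ is a selfadjoint contraction on the direct sum of the $L^2$-spaces of the two marginals.

\begin{lemma}\label{l_an}
Let $\psi$ be a sequence of functions on $X\times Y$ of bounded norm, and $\nu$ a sequence of probability measures. Along a subsequence, there is a bounded holomorphic function $\Psi$ on the half-plane $\mathrm{Re}\,z>0$ such that, for the $\nu$-walk starting in $X$,
$$\bb E\,\psi(w_0,w_l)\to\Psi(l)\quad\mbox{for all odd } l.$$
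\end{lemma}
\begin{proof}
Factorise $\psi=\alpha\cdot\beta$ as in (\ref{eq_norm}). The function
$$z\mapsto\sum_s\sum_x\nu(x)\,\alpha_s(x)\,\big(\mathrm{sgn}(P)|P|^z\beta_s\big)(x)$$
is holomorphic, is bounded by $\|\psi\|$, and equals $\bb E\,\psi(w_0,w_l)$ at an odd integer $l$. Apply Montel's theorem.
\end{proof}

The odd positive integers do not satisfy the Blaschke condition, so a bounded holomorphic function on the half-plane is determined by its values there.

We first modify $\nu_0$ so that the $\nph_i$ become asymptotically constant along walks of each length. Let $f$ on $Y$ and $h$ on $X$ be bounded functions with values in a Hilbert space, which we regard as real. For a positive measure $\nu$, set
$$\Delta_\nu(f,h)=\sum_x\Big\|\sum_y\nu(x,y)\,(f(y)-h(x))\otimes(f(y)-h(x))\Big\|_2,$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The same notation is used with the sides interchanged. This quantity is increasing and homogeneous in $\nu$. A positive operator $T$ satisfies $\|T\|\le\|T\|_2\le(\|T\|\,\mathrm{tr}\,T)^{1/2}$. Hence, for probability measures, $\Delta_\nu(f,h)\to0$ if and only if
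\begin{equation}\label{eq_weak}
\bb E\,\sup_{|e|=1}\bb E\big[\sca{f(w_1)-h(w_0),e}^2\,\big|\,w_0\big]\to0 .
\end{equation}

A \emph{$\nu$-chain} for $f$ is a uniformly bounded sequence of functions $f=f^0,f^1,f^2,\dots$, defined alternately on the two sides, with $\Delta_\nu(f^j,f^{j+1})\to0$ for each $j$. Telescoping and using the Markov property, we see that (\ref{eq_weak}) then holds with $f^i(w_l)-f^{i+l}(w_0)$ in place of $f(w_1)-h(w_0)$, for all fixed $i$ and $l$. In particular, for every bounded $h$,
\begin{equation}\label{eq_tel}
\sca{h(w_0),f(w_l)-f^l(w_0)}\to0\quad\mbox{in probability.}
\end{equation}

Write $\nph_i=\alpha_i\cdot\beta_i$, with $|\alpha_i|\le1$ and $|\beta_i|\le1$.

\begin{lemma}\label{l_pure}
There are probability measures $\nu\le(\log k)\,\nu_0$ such that, along a subsequence:

(i) each of $u',v',\beta_1,\dots,\beta_d$ has a $\nu$-chain;

(ii) each of the functions $\sca{u',(u')^l}$ and $\sca{v',(v')^l}$ ($l$ even), and $\alpha_i\cdot\beta_i^l$ ($l$ odd), converges to a constant, uniformly on the support of $\nu$.
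\end{lemma}
\begin{proof}
Let $|f|\le B$ on $Y$, and let $\delta>0$. Fix $x$, and consider the conditional law of $y$ given $x$, under which $f$ has mean $m$. If $\sca{f,e}$ has variance greater than $\delta$ for some unit vector $e$, split according to whether $\sca{f-m,e}>0$. Both parts have probability at least $\delta/8B^2$, and on both the mean of $f$ is at distance at least $\delta/4B$ from $m$. On one of them, the squared norm of the mean is therefore at least $|m|^2+(\delta/4B)^2$. Condition on that part and repeat. The process stops after at most $(4B^2/\delta)^2$ steps; let $h(x)$ be the final mean. Doing this for every $x$, we make $\Delta(f,h)$ as small as we please, with $|h|\le B$, by passing to a probability measure dominated by a constant multiple of the given one. The constant depends only on $B$ and on the tolerance.

Similarly, conditioning on one of boundedly many events makes a bounded scalar function constant to within a prescribed tolerance.

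Any finite number of the requirements in (i) and (ii) can be met by such steps in succession. A step increases the earlier quantities $\Delta$ by at most its constant, and this is allowed for by choosing the tolerances in reverse order. Now let the number of requirements grow, and the final tolerance decrease, slowly enough with $n$. Then pass to a subsequence along which the constants in (ii) converge.
\end{proof}

Fix this $\nu$. It is supported on $H$, and by Proposition \ref{p_nu},
\begin{equation}\label{eq_small}
\nu(Z)=O(k^{-1/3})\quad\mbox{for sets } Z\subseteq H \mbox{ of bounded norm.}
\end{equation}
Let $\Phi_i$ be the holomorphic function given by Lemma \ref{l_an} for $\nph_i$ and $\nu$. By (\ref{eq_tel}), the limit of $\alpha_i\cdot\beta_i^l$ in Lemma \ref{l_pure} (ii) is $\Phi_i(l)$, and $\nph_i(w_0,w_l)\to\Phi_i(l)$ in probability for odd $l$.

In the same way, for even $l$, $\sca{u'(w_0),u'(w_l)}$ converges in probability to a constant, which is the limit of $\sca{P^lu',u'}_{L^2}$. \emph{This constant is positive.} Indeed, (\ref{eq_cor}) gives $\|Pu'\|_{L^2}\ge3/4M$, while $\|u'\|_{L^2}\le M$; now use the spectral theorem and Jensen's inequality. The same applies to $v'$.

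Since $t=k^C$, we can fix an odd constant $j$ with $t^{2/j}\le k^{1/4}$. The next lemma shows that $j$ steps of the walk spread over many more than $t$ vertices. Its proof uses correlated sampling (see \cite{hol}).

\begin{lemma}\label{l_spread}
For the $\nu$-walk starting on either side, the probability that $P^j(w_j,w_0)>t^{-2}$ tends to zero.
\end{lemma}
\begin{proof}
By symmetry, let the walk start in $X$. Suppose that the probability stays bounded away from zero along a subsequence. Put $p_i=P^i(w_i,w_0)$, so that $p_0=1$. If $p_j>t^{-2}$, then $p_{i+1}\ge k^{-1/4}p_i$ for some $i<j$. Hence there are constants $i<j$ and $\delta>0$ such that, along a subsequence, the event
$$G=\{p_{i+1}\ge k^{-1/4}p_i\ \mbox{ and }\ \sca{u'(w_0),u'(x)}\ge\delta\}$$
has probability at least $\delta$. Here $x$ denotes whichever of $w_i,w_{i+1}$ lies in $X$.

We give every vertex a random label in $X$. To a vertex $a$ on the side of $w_i$ associate the distribution $q_a=P^i(a,\cdot)$, and to a vertex $a$ on the other side associate $q_a=P^{i+1}(a,\cdot)$. Take independent standard exponential variables $(\xi_b)_{b\in X}$, and label $a$ by the $b$ that minimises $\xi_b/q_a(b)$. If $q_a(b)$ and $q_{a'}(b)$ are positive, then $a$ and $a'$ both receive the label $b$ with probability
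$$\Big(\sum_{b'}\max\Big\{\frac{q_a(b')}{q_a(b)},\frac{q_{a'}(b')}{q_{a'}(b)}\Big\}\Big)^{-1}\ge\frac12\min\{q_a(b),q_{a'}(b)\}.$$

Let $L$ be the set of $(x,y)$ such that $x$ and $y$ have the same label $b$ and $\sca{u'_b,u'_x}\ge\delta$. This is a ternary set and, by property (b) of Section \ref{s_min}, $H\cap L$ has bounded norm. Given $(w_i,w_{i+1})$, the vertex $w_0$ has law $q_{w_i}$. Therefore
$$\bb E\,\nu(L)\ge\tfrac12k^{-1/4}\,\bb P(G)\ge\tfrac12\delta k^{-1/4},$$
which contradicts (\ref{eq_small}).
\end{proof}

\begin{proposition}\label{p_rect}
There are rectangles $R$ disjoint from $H$, and probability measures $\nu'$ on $R$, such that the $\nu'$-walk starting in $X$ satisfies
$$\nph_i(w_0,w_l)\to\Phi_i(jl)\quad\mbox{in probability,}$$
for all $i$ and all odd $l$.
\end{proposition}
\begin{proof}
Let $\nu_j$ be the law of $(w_0,w_j)$ for the $\nu$-walk starting in $X$. It has the same marginals as $\nu$, and $\beta_i^0,\beta_i^j,\beta_i^{2j},\dots$ is a $\nu_j$-chain. Obtain $\tilde\nu$ from $\nu_j$ by discarding first the points where $\nu_j(x,y)>t^{-2}\min\{\nu(x),\nu(y)\}$, and then the points of $H$. The first step loses mass $o(1)$, by Lemma \ref{l_spread}. The second loses at most $2/t$, since $H$ is $t$-degenerate.

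Select each vertex independently with probability $p=t^{-3/2}$. Retain a selected vertex unless it owns a point of $H$ whose other coordinate is also selected. The retained rows and columns form a rectangle $R$ disjoint from $H$. Put $\mu=p^{-2}\chi_R\tilde\nu$. A point outside $H$ belongs to $R$ with probability between $p^2(1-2tp)$ and $p^2$, so the expected mass of $\mu$ tends to one.

Let $f,h$ be consecutive terms of one of the above chains, with $f$ defined on $Y$, say. Put $T_{xy}=(f(y)-h(x))\otimes(f(y)-h(x))$, and let $I_y$ be the indicator that $y$ is selected. By monotonicity and independence,
$$\bb E\,\Delta_\mu(f,h)\le\sum_x\bb E\,\Big\|\sum_yp^{-1}I_y\,\tilde\nu(x,y)T_{xy}\Big\|_2 .$$
The inner sum has mean $\sum_y\tilde\nu(x,y)T_{xy}$, and its variance is at most a constant multiple of
$$p^{-1}\sum_y\tilde\nu(x,y)^2\le t^{-1/2}\nu(x)^2 .$$
Hence $\bb E\,\Delta_\mu(f,h)\le\Delta_{\nu_j}(f,h)+O(t^{-1/4})\to0$.

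Sum this over a number of pairs $(f,h)$ that grows slowly with $n$. The expected sum still tends to zero, so there is an outcome with $\mu\ne0$ for which the sum is $o(1)$ times the mass of $\mu$. Let $\nu'$ be the normalisation of this $\mu$. Then $\beta_i^0,\beta_i^j,\beta_i^{2j},\dots$ is a $\nu'$-chain. By (\ref{eq_tel}) and Lemma \ref{l_pure} (ii), the $\nu'$-walk satisfies
$$\nph_i(w_0,w_l)=\alpha_i(w_0)\cdot\beta_i^{jl}(w_0)+o(1)=\Phi_i(jl)+o(1)$$
in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_fin}]
We derive a contradiction from the assumption made at the start of Section \ref{s_min}. Let $R$ and $\nu'$ be as in Proposition \ref{p_rect}. For the $\nu'$-walk starting in $X$, we have $(w_0,w_l)\in R$ whenever $l$ is odd.

Suppose that $H=E$. Then the $\nph_i$ vanish on $R$, so $\Phi_i(jl)=0$ for all odd $l$, and hence $\Phi_i=0$. But $\nu$ is supported on $E$, so $\sum_i|\Phi_i(1)|\ge1/K$ by (\ref{eq_gap}). This is impossible.

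Suppose that $H=E^c$. Then the $\nph_i$ vanish on the support of $\nu$, so $\Phi_i(1)=0$ for every $i$. Since $R\subseteq E$, there are $\theta_i$ of norm at most $K$ with $\sum_i\nph_i\theta_i=1$ on $R$. Let $\Theta_i$ be given by Lemma \ref{l_an} for $\theta_i$ and $\nu'$. Taking expectations along the $\nu'$-walk and using Proposition \ref{p_rect}, we obtain
$$\sum_{i=1}^d\Phi_i(jz)\,\Theta_i(z)=1$$
for all odd positive integers $z$, and hence on the whole half-plane. At $z=1/j$, the left hand side is zero.
\end{proof}

\section{Ranges of masa-bimodule maps}\label{s_meas}

Now let $(X,\mu_1)$ and $(Y,\mu_2)$ be standard $\sigma$-finite measure spaces, $H_1=L^2(X)$ and $H_2=L^2(Y)$. Masa-bimodules in $\cl B(H_1,H_2)$ are taken over the two multiplication masas. We identify the trace class predual of $\cl B(H_1,H_2)$ with the function space $\Gamma(X,Y)=L^2(X)\hat\otimes L^2(Y)$.

Let $\frak S$ be the Banach algebra of \emph{Schur multipliers}, that is, of the functions $\nph\in L^\infty(X\times Y)$ with $\nph\,\Gamma(X,Y)\subseteq\Gamma(X,Y)$. The dual $S_\nph$ of multiplication by $\nph$ is called a \emph{Schur map}. We use two standard facts (see \cite{pel}, \cite{kp} and \cite[Theorem 3.1]{et}). First, the Schur maps are precisely the weak* continuous masa-bimodule maps. Second, $\|S_\nph\|\le C$ if and only if $\nph(x,y)=\alpha(x)\cdot\beta(y)$ almost everywhere, for measurable $\ell^2$-valued functions with $\sup|\alpha|\sup|\beta|\le C$.

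We need a simple duality argument. In it, $\circ$ is the entrywise product and $\|T\|_{\rm op}$ is the operator norm.

\begin{lemma}\label{l_dual}
Let $f_1,\dots,f_d$ be functions on a finite rectangle, and suppose that $\|T\|_{\rm op}\le K\max_i\|f_i\circ T\|_{\rm op}$ for all matrices $T$. Then there are $\theta_i$ with $\|\theta_i\|\le dK$ and $\sum_if_i\theta_i=1$.
\end{lemma}
\begin{proof}
Consider the matrices $D_\xi TD_\zeta$, where $T$ is a contraction and $\xi,\zeta\ge0$ are unit vectors. They form a compact convex set; for a convex combination, take $\xi^2$ and $\zeta^2$ to be the corresponding combinations. By (\ref{eq_norm}), this set is the unit ball of the norm $\|\cdot\|_*$ dual to the Schur multiplier norm.

Given a matrix $\omega$, write $f_i\circ\omega=D_{\xi_i}T_iD_{\zeta_i}$ with $\|T_i\|_{\rm op}=\|f_i\circ\omega\|_*$. Put $\xi^2=\frac1d\sum_i\xi_i^2$ and $\zeta^2=\frac1d\sum_i\zeta_i^2$. The $f_i$ have no common zero, so $\omega=D_\xi TD_\zeta$ for a matrix $T$ vanishing wherever $\xi$ or $\zeta$ does. Then $\|f_i\circ T\|_{\rm op}\le d\|T_i\|_{\rm op}$, and
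$$\Big|\sum_{x,y}\omega(x,y)\Big|\le\|T\|_{\rm op}\le dK\sum_i\|f_i\circ\omega\|_* .$$
The Hahn--Banach theorem now provides the $\theta_i$.
\end{proof}

\begin{theorem}\label{th_main}
Let $\nph_1,\dots,\nph_d\in\frak S$, let $\cl J=\nph_1\frak S+\dots+\nph_d\frak S$, and let $\kappa$ be the set on which the $\nph_i$ do not all vanish. The following are equivalent:

(i) the map $T\mapsto(S_{\nph_1}(T),\dots,S_{\nph_d}(T))$ on $\cl B(H_1,H_2)$ has closed range;

(ii) $\nph_1\Gamma(X,Y)+\dots+\nph_d\Gamma(X,Y)$ is closed in $\Gamma(X,Y)$;

(iii) the ideal $\cl J$ is closed in $\frak S$;

(iv) there is a $K$ such that
\begin{equation}\label{eq_low}
\|T\|\le K\max_i\|S_{\nph_i}(T)\|
\end{equation}
whenever $T$ is supported on a measurable rectangle that is contained in $\kappa$ up to a null set;

(v) $\chi_\kappa$ is a Schur multiplier and $\cl J=\chi_\kappa\frak S$.
\end{theorem}
\begin{proof}
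Conditions (i) and (ii) are equivalent by the closed range theorem. Assume (v), and write $\chi_\kappa=\sum_i\nph_i\theta_i$. Then (iii) and (iv) are clear, and the space in (ii) is the range of the idempotent of multiplication by $\chi_\kappa$.

Each of (i), (iii) and (iv) implies the following statement.
\begin{itemize}
\item[$(*)$] There is a $K$ such that (\ref{eq_low}) holds whenever $T$ is supported on a rectangle $R$ with $\chi_R\in\cl J$.
\end{itemize}
For (iv) this is immediate. Under (iii), the open mapping theorem writes $\chi_R=\sum_i\nph_i\theta_i$ with a uniform bound on the $\theta_i$. Under (i), the distance from $T$ to the common kernel of the $S_{\nph_i}$ is at most $K\max_i\|S_{\nph_i}(T)\|$. This distance equals $\|T\|$, because the contraction $S_{\chi_R}$ fixes $T$ and annihilates the kernel.

It remains to deduce (v) from $(*)$. After rescaling, $\nph_i=\alpha_i\cdot\beta_i$ with $|\alpha_i|,|\beta_i|\le1$. Equip $(\ell^2)^d$ with the maximum norm, and let $X_0$ and $Y_0$ be the essential ranges of $\alpha=(\alpha_i)$ and $\beta=(\beta_i)$. By separability, we may assume that $\alpha$ and $\beta$ take their values in $X_0$ and $Y_0$. Define $f_i(p,q)=p_i\cdot q_i$ on $X_0\times Y_0$, and let $E$ be the set on which the $f_i$ do not all vanish. If $\pi_1$ and $\pi_2$ are measurable maps into $X_0$ and $Y_0$ that are uniformly within $\delta$ of $\alpha$ and $\beta$, then
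\begin{equation}\label{eq_app}
\|\nph_i-f_i(\pi_1,\pi_2)\|\le2\delta .
\end{equation}
The same holds on any measurable rectangle.

Let $A\times B\subseteq E$ be a finite rectangle. For small $\delta$, the sets $\{|\alpha-p|<\delta\}$, $p\in A$, are disjoint and have positive measure, as do the sets $\{|\beta-q|<\delta\}$, $q\in B$. Let $R$ be the product of the two unions, and let $\pi_1=p$ and $\pi_2=q$ on the respective sets. Choose $g_i$ with $\sum_if_ig_i=1$ on $A\times B$. By (\ref{eq_app}), if $\delta$ is small then the element $\chi_R\sum_i\nph_i\,g_i(\pi_1,\pi_2)$ of $\cl J$ is at distance less than one from $\chi_R$. A Neumann series shows that $\chi_R\in\cl J$.

Choose a unit vector supported in each of the above sets. This identifies matrices on $A\times B$ isometrically with operators supported on $R$. By $(*)$ and (\ref{eq_app}), and letting $\delta\to0$, we see that the $f_i$ satisfy the hypothesis of Lemma \ref{l_dual} on $A\times B$. Thus every finite restriction of $f_1,\dots,f_d$ is $dK$-solvable. In particular, $\max_i|f_i|\ge1/K$ on $E$.

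Let $C=C(d,dK)$ be the constant from Theorem \ref{th_fin}, and fix $\delta$ with $2\delta<\min\{1/K,1/dC\}$. Choose measurable $\pi_1$ and $\pi_2$, with countable ranges, that are uniformly within $\delta$ of $\alpha$ and $\beta$. By Theorem \ref{th_fin} and pointwise compactness, the equation $\sum_if_ig_i=\chi_E$ has a solution on the product of these ranges, with Schur multiplier norms at most $C$. Put $\theta_i=g_i(\pi_1,\pi_2)\in\frak S$.

Since $2\delta<1/K$, we have $\chi_E(\pi_1,\pi_2)=\chi_\kappa$ almost everywhere. So $\chi_\kappa\in\frak S$, and by (\ref{eq_app}) the element $\psi=\sum_i\nph_i\theta_i$ of $\cl J$ satisfies $\|\chi_\kappa-\psi\|\le2\delta dC<1$. Hence $1-\chi_\kappa+\psi$ is invertible, and
$$\chi_\kappa=\psi\,(1-\chi_\kappa+\psi)^{-1}\in\cl J .$$
As $\nph_i=\chi_\kappa\nph_i$ for every $i$, (v) follows.
\end{proof}

We can now answer Question \ref{q}.

\begin{corollary}\label{c_hp}
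Let $\Phi$ be a weak* continuous masa-bimodule map on $\cl B(H_1,H_2)$. The following are equivalent:

(i) the range of $\Phi$ is norm closed;

(ii) the range of $\Phi$ is weak* closed;

(iii) $\Phi$ is the product of an idempotent Schur map and an invertible Schur map.
\end{corollary}
\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i), and write $\Phi=S_\nph$. By Theorem \ref{th_main}, there is an idempotent $e=\nph\theta$ in $\frak S$ with $e\nph=\nph$. Then $\nph=e\,(\nph+1-e)$, and the second factor has inverse $\theta e+1-e$.
\end{proof}

\noindent {\bf Remark } By the theorem of \cite{bghjn}, the idempotent in (iii) is a finite signed sum of contractive ones. The Schur maps with closed range are thus described completely, up to an invertible factor.

\section{Connections with reflexivity and Harmonic Analysis}\label{s_app}

Following \cite{et}, we call a masa-bimodule \emph{$\frak I$-injective} if it is the range of an idempotent Schur map.

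\begin{corollary}\label{c_ref}
A norm closed subspace $\cl V\subseteq\cl B(H_1,H_2)$ is the range of a weak* continuous masa-bimodule map if and only if it is $\frak I$-injective. In this case $\cl V$ is reflexive and synthetic. Moreover, $\cl U+\cl V$ is weak* closed for every weak* closed masa-bimodule $\cl U$, and it is reflexive if $\cl U$ is.
\end{corollary}
\begin{proof}
The first statement follows from Corollary \ref{c_hp}. The others hold for all $\frak I$-injective masa-bimodules, by Proposition 3.3, Corollary 3.4 and Section 4 of \cite{et}.
\end{proof}

\noindent {\bf Example } A symbol that is bounded away from zero on its support need not give a closed range. Let $X$ and $Y$ consist of the finite subsets of $\bb N$ of even and of odd cardinality, with counting measure, and put
$$\nph(x,y)=1-2\cdot2^{-|x\triangle y|}.$$
The kernel $2^{-|x\triangle y|}$ is positive definite on the family of all finite sets, so $\nph\in\frak S$. The function $\nph$ vanishes if $|x\triangle y|=1$, and is at least $3/4$ otherwise. On the subsets of $\{1,\dots,n\}$, its zero set is the adjacency matrix of the $n$-cube. The normalised trace norm of this matrix is the mean modulus of a sum of $n$ independent signs, which is unbounded. So the zero set is not a Schur idempotent. By Theorem \ref{th_main}, no Schur map with the same kernel as $S_\nph$ has closed range.

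\medskip

We finish with multipliers of Fourier algebras. Let $G$ be a locally compact group, with left regular representation $\lambda$, Fourier algebra $A(G)$ and von Neumann algebra ${\rm VN}(G)$. Let $M_{\rm cb}A(G)$ be the algebra of completely bounded multipliers of $A(G)$. A function $u$ belongs to it if and only if $u$ is continuous and the Schur multiplier norms of $(s,t)\mapsto u(st^{-1})$ on finite rectangles are uniformly bounded \cite{bf}, \cite{jol}. Such a $u$ induces a weak* continuous map $m_u$ on ${\rm VN}(G)$, with $m_u(\lambda_s)=u(s)\lambda_s$. We say that $m_u$ has \emph{completely closed range} if there is a $K$ such that
$${\rm dist}\big(T,M_l(\ker m_u)\big)\le K\,\|m_u^{(l)}(T)\|,\qquad T\in M_l({\rm VN}(G)),\ l\in\bb N .$$

\begin{corollary}\label{c_gp}
Let $G$ be a locally compact group and $u\in M_{\rm cb}A(G)$. Then $m_u$ has completely closed range if and only if $u$ is the product of an idempotent and an invertible element of $M_{\rm cb}A(G)$.
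\end{corollary}
\begin{proof}
Only necessity requires proof. Normalise $u$ to have norm at most one, let $\Omega=\{u\ne0\}$, and suppose that $s_it_j^{-1}\in\Omega$ for $1\le i,j\le l$. Choose a compact neighbourhood $U$ of the identity with $s_iUU^{-1}t_j^{-1}\subseteq\Omega$ for all $i,j$, and a unit vector $\xi\in L^2(G)$ supported in $U$. The map
$$\Lambda:(T_{ij})\mapsto\big(\sca{T_{ij}\lambda_{t_j}\xi,\lambda_{s_i}\xi}\big)$$
is a contraction from $M_l({\rm VN}(G))$ to $M_l$. Its entries are given by elements of $A(G)$ with compact support in $\Omega$. By the regularity of $A(G)$, these elements belong to $uA(G)$. So $\Lambda$ annihilates $M_l(\ker m_u)$.

For a scalar matrix $c$, the operator $T=(c_{ij}\lambda_{s_it_j^{-1}})$ satisfies $\Lambda(T)=c$, while $m_u^{(l)}(T)$ has the same norm as the scalar matrix $(u(s_it_j^{-1})c_{ij})$. By Lemma \ref{l_dual}, every finite restriction of $u(st^{-1})$ is $K$-solvable. Hence $|u|\ge1/K$ on $\Omega$, and the functions $\chi_\Omega$ and $\chi_\Omega/u$ are continuous. By Theorem \ref{th_fin}, both belong to $M_{\rm cb}A(G)$. We conclude as in Corollary \ref{c_hp}.
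\end{proof}

\noindent {\bf Remarks (i) } Corollary \ref{c_gp} needs no amenability or approximation property. For abelian $G$, its hypothesis is formally stronger than that of the Host--Parreau theorem, so it does not give a new proof of that result.

\smallskip

\noindent {\bf (ii) } The proof of Theorem \ref{th_fin} is by contradiction, and gives no estimate for the constant $C(d,K)$.

\end{document}
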